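\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem{lemma}{Lemma}
\newtheorem*{cor}{Corollary}
\begin{document}
\title{Some algebraic differential equations with only rational meromorphic solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract.} Gallagher proved that, in a counting sense, few of the equations $f^{(k)}=f^{(j_1)}\cdots f^{(j_d)}$ with $d>1$ and all $j_i<k$ have transcendental meromorphic solutions. We give a short proof of a stronger statement: if the multiplicity of the poles and a bound for the $j_i$ are fixed, then for large $k$ none of them has such a solution.

\section{Introduction}

Let $W$ be the class of functions which are rational, elliptic, or rational in an exponential $e^{cz}$. Eremenko, Liao and Ng [3] proved that a meromorphic function with a pole lies in $W$ if it is algebraically dependent on one of its derivatives. The entire case was recently settled by Marques [10] and by Eremenko, Ng and Zhang [4]. Gallagher [5] adapted the methods of [3] to the equations
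\begin{equation}
f^{(k)}=f^{(j_1)}\cdots f^{(j_d)},\qquad d>1,\quad 0\le j_1,\dots,j_d<k.
\end{equation}
Here \emph{solution} will always mean a solution meromorphic in $\mathbb C$. If a solution has a pole of multiplicity $m$, then
\begin{equation}
k+m=\sum_{i=1}^d (j_i+m).
\end{equation}
Since $d>1$, all its poles have the same multiplicity.

Our first result uses Nevanlinna's functions $m(r,f)$, $N(r,f)$ and $T(r,f)$. The proximity function will always carry its arguments, to distinguish it from the integer $m$.

\begin{thmA}
A transcendental solution of (1) satisfies
\[ m(r,f)=O(\log r+\log T(r,f)) \]
as $r\to\infty$ off a set of finite measure. Hence $N(r,f)\sim T(r,f)$ off that set, and $f$ has infinitely many poles.
\end{thmA}

This contains Theorem A of [5], according to which $N(r,f)=o(T(r,f))$ is impossible. Gallagher derives that statement from the Hayman--Miles theorem [9], and records earlier results for equations with one term of top degree, due to Wittich [12], to Bergweiler, Rippon and Stallard [1], and to Zhang and Liao [13]. We use instead a radial form of the lemma on the logarithmic derivative, proved in Section 2.

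Let $J$ be the set of \emph{distinct} integers among $j_1,\dots,j_d$.

\begin{thmB}
Let $m$ be a positive integer satisfying (2). If
\begin{equation}
k+m>2+2\sum_{j\in J}(j+m),
\end{equation}
then every solution of (1) is rational.
\end{thmB}

Some hypothesis is needed, since $2\tan z$ solves $f''=ff'$. The proof builds from a transcendental solution $f$ an entire function $E\not\equiv0$ which vanishes at every pole of $f$, but grows too slowly to have so many zeros.

For positive integers $k,l,m$ with $k>l$, let $A_{k,l,m}$ consist of the tuples $\mathbf a=(a_0,\dots,a_l)$ of nonnegative integers with $\sum_{j=0}^l(j+m)a_j=k+m$. Each $\mathbf a$ gives an equation
\begin{equation}
f^{(k)}=\prod_{j=0}^l\bigl(f^{(j)}\bigr)^{a_j}.
\end{equation}
The main result of [5], its Theorem F, concerns fixed $l,m$ and $k\to\infty$. It says that $|A_{k,l,m}|\sim c_{l,m}k^l$ with $c_{l,m}>0$; that only $O(k^{l-1})$ of these equations have a transcendental solution with poles of multiplicity $m$; and that, for $l\ge2$ and $\varepsilon>0$, only $O(k^{l-2+\varepsilon})$ have such a solution outside $W$. By Theorem B, the last two counts are eventually zero:

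\begin{thmC}
Fix positive integers $l$ and $m$.

(i) As $k\to\infty$, $|A_{k,l,m}|\sim k^l/\bigl(l!\,m(m+1)\cdots(m+l)\bigr)$.

(ii) If $k>(2l+1)m+l^2+l+2$, then for every $\mathbf a\in A_{k,l,m}$ all solutions of (4) are rational.
\end{thmC}

The proof of Theorem F in [5] uses the Hayman--Miles theorem, the Wiman--Valiron theory of [1], periods produced by symmetries about the poles, and arithmetic estimates for the integer roots of an indicial polynomial. None of these is needed for Theorem C, whose proof is complete at the end of Section 4.

Section 5 is a supplement. It shows that the same two lemmas also recover Theorems B and C of [5], which give information when (3) fails. We do not treat the special families in Theorems D and E of [5].

\section{Solutions have many poles}

We take the following facts from [8, Chapters 1 and 2], along with the Poisson--Jensen formula. Let $F$ be meromorphic and nonconstant.

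\begin{itemize}
\item[(a)] $T(r,F)=m(r,F)+N(r,F)$ increases to $\infty$, and $T(r,1/F)=T(r,F)+O(1)$.
\item[(b)] If $F$ is transcendental, then $\log r=o(T(r,F))$.
\item[(c)] (Borel's lemma) $T\bigl(r+1/T(r,F),F\bigr)\le2T(r,F)$ off a set of finite measure.
\end{itemize}

The proximity function of $F'$ does not directly control that of $F$, so we replace it by a larger function for which it does. Fix $r_0\ge1$, and for $r\ge r_0$ put
\[
F^*(r,\theta)=\sup_{r_0\le t\le r}|F(te^{i\theta})|,\qquad
m^*(r,F)=\frac1{2\pi}\int_0^{2\pi}\log^+F^*(r,\theta)\,d\theta .
\]
Then $m(r,F)\le m^*(r,F)$, and
\[
m^*(r,FG)\le m^*(r,F)+m^*(r,G),\qquad m^*(r,F^a)=a\,m^*(r,F)\quad(a\in\mathbb N).
\]
If $F$ has no pole on $|z|=r_0$, integration along a radius gives
\[ F^*(r,\theta)\le\max_{|z|=r_0}|F(z)|+r\,(F')^*(r,\theta), \]
and so
\begin{equation}
m^*(r,F)\le m^*(r,F')+\log r+O(1).
\end{equation}

Nevanlinna's proof of the lemma on the logarithmic derivative [8, Chapter 2] works for $m^*$ with almost no change, as we now check. Estimates along rays are a familiar tool; compare Chuang [2] and Gundersen [6].

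\begin{lemma}
For nonconstant meromorphic $F$,
\[ m^*(r,F'/F)=O(\log r+\log T(r,F)) \]
as $r\to\infty$ off a set of finite measure.
\end{lemma}

\begin{proof}
Write $T=T(r,F)$, $\rho=r+1/(2T)$ and $R=r+1/T$. By (c) we may assume $T(R,F)\le2T$. Let $b_1,\dots,b_M$ be the zeros and poles of $F$ in $|z|<\rho$, repeated according to multiplicity. By (a),
\[
M\log(R/\rho)\le N(R,F)+N(R,1/F)=O(T),
\]
so $M=O(rT^2)$. Also by (a), the mean of $\bigl|\log|F|\bigr|$ on $|z|=\rho$ is $O(T)$.

Differentiating the Poisson--Jensen formula gives
\[
\frac{F'(z)}{F(z)}=\frac1{2\pi}\int_0^{2\pi}
\frac{2\rho e^{i\varphi}\log|F(\rho e^{i\varphi})|}{(\rho e^{i\varphi}-z)^2}\,d\varphi
+\sum_{\nu=1}^M\pm\Bigl(\frac1{z-b_\nu}+\frac{\bar b_\nu}{\rho^2-\bar b_\nu z}\Bigr).
\]
Let $z=te^{i\theta}$ with $r_0\le t\le r$. Since $\rho-|z|\ge1/(2T)$, the integral is $O(rT^3)$, and $|\bar b_\nu/(\rho^2-\bar b_\nu z)|\le2T$. Write $b_\nu=|b_\nu|e^{i\theta_\nu}$. The distance from $z$ to the line $\mathbb Re^{i\theta_\nu}$ is $t|\sin(\theta-\theta_\nu)|$, so $|z-b_\nu|\ge|\sin(\theta-\theta_\nu)|$. These bounds do not involve $t$. Therefore
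\[
(F'/F)^*(r,\theta)^{1/2}\le O(r^{1/2}T^{3/2})+\sum_{\nu=1}^M|\sin(\theta-\theta_\nu)|^{-1/2}.
\]
As $|\sin\theta|^{-1/2}$ is integrable, the right side has mean $O(rT^2)$ over $[0,2\pi]$. Now use $\log^+x\le2\log(1+x^{1/2})$ and the concavity of the logarithm.
\end{proof}

From here on, for a given transcendental solution $f$, we write $S(r)$ for any quantity which is $O(\log r+\log T(r,f))$ off a set of finite measure. By (b), $S(r)=o(T(r,f))$ off that set.

\begin{proof}[Proof of Theorem A]
Choose $r_0$ so that $f$ has no pole on $|z|=r_0$. The derivatives of $f$ are transcendental. From the inequality $T(r,F')\le2T(r,F)+m(r,F'/F)$ and Lemma 1, we get by induction that $T(r,f^{(j)})=O(T(r,f))$ off a set of finite measure. Lemma 1 then gives $m^*(r,f^{(j+1)}/f^{(j)})=S(r)$ for every $j$. Taking products,
\begin{equation}
m^*(r,f^{(h)}/f^{(j)})=S(r)\qquad(0\le j<h).
\end{equation}
Following [5], write (1) as
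\[
\bigl(f^{(k)}\bigr)^{d-1}=\prod_{i=1}^d\frac{f^{(k)}}{f^{(j_i)}}.
\]
Since $d>1$, (6) gives $m^*(r,f^{(k)})=S(r)$. Repeated use of (5) now yields
\begin{equation}
m(r,f^{(j)})\le m^*(r,f^{(j)})=S(r)\qquad(0\le j\le k).
\end{equation}
The case $j=0$ is the first assertion, and the others follow from (a) and (b).
\end{proof}

\section{Laurent series at a pole}

Let $m$ be a positive integer satisfying (2), and put
\[
u_j(x)=\prod_{\nu=0}^{j-1}\frac{m+\nu-x}{m+\nu},\qquad
p(x)=u_k(x)-\sum_{i=1}^du_{j_i}(x),
\]
where $u_0=1$. Up to a constant factor, $p$ is the indicial polynomial of [5]. The next lemma is a short version of what we need from Lemmas 1--3 there.

\begin{lemma}
Let $f$ and $\tilde f$ be distinct solutions of (1) whose Laurent series at $0$ have the same leading term $cz^{-m}$. If the series first differ in the coefficient of $z^{s-m}$, then $p(s)=0$ and $s\ge m$.
\end{lemma}

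\begin{proof}
Write $\tilde f-f=bcz^{s-m}+\cdots$ with $b\ne0$ and $s\ge1$. The $j$th derivative of $z^{s-m}$ is $u_j(s)z^s$ times that of $z^{-m}$, so
\[
\tilde f^{(j)}/f^{(j)}=1+b\,u_j(s)z^s+O(z^{s+1}).
\]
Divide equation (1) for $\tilde f$ by equation (1) for $f$, and compare coefficients of $z^s$. This gives $p(s)=0$. If $0<s<m$, the numbers $u_j(s)$ are positive and decrease strictly with $j$, so $p(s)<0$. Hence $s\ge m$.
\end{proof}

\begin{cor}
At each pole $z_0$ of a solution, $f(z)=c(z-z_0)^{-m}+O(1)$ for some $c\ne0$.
\end{cor}

\begin{proof}
Translate $z_0$ to $0$. Comparison of leading terms in (1) shows that the leading term $cz^{-m}$ of $f$ is itself a solution. Either it equals $f$, or Lemma 2 applies to the two functions.
\end{proof}

\section{An entire function; Proofs of Theorems B and C}

By the Corollary, the Laurent series of $f^{(k)}$ at a pole has a long gap after its first term. We exploit this with a device from Hayman's work on Picard values [7]. The function $w/v$ below is the logarithmic derivative of $(g')^n/g^{n+1}$, which Hayman used at simple poles of $f$, with $g=f^{(k)}-1$.

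\begin{proof}[Proof of Theorem B]
Suppose that $f$ is a transcendental solution. Put
\[
n=k+m,\qquad g=f^{(k)},\qquad v=g'/g,\qquad w=nv'-v^2,
\]
and
\[
E=w\prod_{j\in J}\bigl(f^{(j)}\bigr)^2 .
\]

\emph{$E$ is not identically zero.} Since $g$ is transcendental, $v\not\equiv0$. If $w\equiv0$, then $(1/v)'=-1/n$. This gives $v=-n/(z-b)$ for some $b$, so $g$ is a constant multiple of $(z-b)^{-n}$, a contradiction.

\emph{$E$ vanishes at each pole of $f$.} Let $t$ be $z$ minus such a pole. Differentiating the Corollary $k$ times gives $g=Ct^{-n}(1+O(t^n))$ with $C\ne0$. Hence
\[
v=-\frac nt+O(t^{n-1}).
\]
Thus $nv'$ and $v^2$ are both $n^2t^{-2}+O(t^{n-2})$, and $w=O(t^{n-2})$. The product in $E$ has a pole of multiplicity $2\sum_{j\in J}(j+m)$, which is less than $n-2$ by (3).

\emph{$E$ is entire.} Away from the poles of $f$, the only poles of $w$ are at zeros of $g$, and they are at most double. By (1), each zero of $g$ is a zero of $f^{(j)}$ for some $j\in J$, so the product in $E$ cancels them.

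Now $w=ng''/g-(n+1)(g'/g)^2$, so (6) gives $m(r,w)=S(r)$. Together with (7), this gives $T(r,E)=m(r,E)=S(r)$. Every pole of $f$ has multiplicity $m$ and is a zero of $E$, so
\[
N(r,f)\le m\cdot N(r,1/E)\le m\cdot T(r,E)+O(1)=S(r).
\]
This contradicts Theorem A.
\end{proof}

\begin{proof}[Proof of Theorem C]
(i) This is the classical argument for Schur's theorem on partitions with prescribed parts; see [11]. The number $|A_{k,l,m}|$ is the coefficient of $x^{k+m}$ in
\[ \prod_{j=0}^l(1-x^{j+m})^{-1}. \]
The poles of this function are roots of unity. At $x=1$ its leading term is $(1-x)^{-l-1}/\bigl(m(m+1)\cdots(m+l)\bigr)$. Every other pole has multiplicity at most $l$, since $1$ is the only common zero of $1-x^m$ and $1-x^{m+1}$. By partial fractions,
\[
|A_{k,l,m}|=\frac{k^l}{l!\,m(m+1)\cdots(m+l)}+O_{l,m}(k^{l-1}).
\]

(ii) Let $\mathbf a\in A_{k,l,m}$. Since $k>l$, we have $\sum a_j>1$. So (4) is an equation of the form (1) which satisfies (2), with $J\subset\{0,\dots,l\}$. Therefore
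\[
2+2\sum_{j\in J}(j+m)\le2+l(l+1)+2(l+1)m<k+m,
\]
and Theorem B applies.
\end{proof}

\section{Periodic solutions}

The two parts of the following theorem are Theorems B and C of [5]. Theorem A replaces the Wiman--Valiron theory used there for (i). The symmetry argument in (ii) is Gallagher's.

\begin{thmD}
Let $f$ be a transcendental solution of (1).

(i) If $f$ has a period $\omega\ne0$ and finitely many poles modulo $\omega$, then $f$ is a rational function of $e^{2\pi iz/\omega}$.

(ii) The polynomial $p$ has positive integer roots, and their greatest common divisor $q$ is $1$, $2$, $3$, $4$ or $6$. If $q>1$, then $f\in W$. If $q=4$, then $f$ is elliptic with two periods in the ratio $i$. If $q=3$ or $6$, then $f$ is elliptic with two periods in the ratio $e^{\pi i/3}$.
\end{thmD}

\begin{proof}
(i) Here $N(r,f)=O(r)$. By Theorem A and the monotonicity of $T$, we have $T(r,f)=O(r)$. Write $f(z)=G(e^{cz})$ with $c=2\pi i/\omega$, and multiply $G$ by a nonzero polynomial to get a function $H$ holomorphic on $\mathbb C\setminus\{0\}$. The entire function $H(e^{cz})$ has characteristic $O(r)$, so it is of exponential type. Each $t\ne0$ equals $e^{cz}$ for some $z$ with $|cz|\le\bigl|\log|t|\bigr|+\pi$. Hence $|H(t)|\le C\max(|t|,1/|t|)^C$ for some $C$. So $H$ is a Laurent polynomial and $G$ is rational.

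(ii) By Theorem A, $f$ has infinitely many poles. Translate one of them to $0$. Since $f$ differs from its leading term there, Lemma 2 gives a positive integer root of $p$.

Let $\zeta=e^{2\pi i/q}$. By (2), $\tilde f(z)=\zeta^mf(\zeta z)$ is a solution. The power $z^{s-m}$ can occur in $\tilde f-f$ only if $q\nmid s$, so Lemma 2 forces $\tilde f=f$. Thus for every pole $z_0$,
\[
f(z_0+\zeta(z-z_0))=\zeta^{-m}f(z).
\]
It follows that the discrete group $\Omega$ of periods is stable under multiplication by $\zeta$, and contains $(1-\zeta)(z_1-z_0)$ for any two poles $z_0,z_1$. In particular $\Omega\ne\{0\}$ if $q>1$.

If $q\ge3$, then $\zeta$ is not real, so $\Omega$ is a lattice. Multiplication by $\zeta$ on $\Omega$ has integer trace $2\cos(2\pi/q)$, whence $q=3$, $4$ or $6$. For a period $\omega\ne0$, the period $\zeta\omega$ gives the stated ratio when $q=4$ or $6$, and $(1+\zeta)\omega$ gives it when $q=3$.

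If $q=2$ and $f$ is not elliptic, then $\Omega=\omega\mathbb Z$ for some $\omega\ne0$. All poles then lie in $z_0+\frac12\omega\mathbb Z$, and (i) applies.
\end{proof}

\begin{thebibliography}{99}
\bibitem{1} W. Bergweiler, P. J. Rippon and G. M. Stallard, Dynamics of meromorphic functions with direct or logarithmic singularities, \emph{Proc. London Math. Soc.} 97 (2008), 368--400.
\bibitem{2} C. T. Chuang, Sur la comparaison de la croissance d'une fonction m\'eromorphe et de celle de sa d\'eriv\'ee, \emph{Bull. Sci. Math.} 75 (1951), 171--190.
\bibitem{3} A. Eremenko, L. W. Liao and T. W. Ng, Meromorphic solutions of higher order Briot--Bouquet differential equations, \emph{Math. Proc. Cambridge Philos. Soc.} 146 (2009), 197--206.
\bibitem{4} A. Eremenko, T. W. Ng and T. Zhang, Entire solutions of higher order Briot--Bouquet equations, arXiv:2610.20438.
\bibitem{5} P. X. Gallagher, Some algebraic differential equations with few transcendental solutions, arXiv:1401.2789.
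\bibitem{6} G. G. Gundersen, Estimates for the logarithmic derivative of a meromorphic function, plus similar estimates, \emph{J. London Math. Soc.} 37 (1988), 88--104.
\bibitem{7} W. K. Hayman, Picard values of meromorphic functions and their derivatives, \emph{Ann. of Math.} 70 (1959), 9--42.
\bibitem{8} W. K. Hayman, \emph{Meromorphic Functions}, Clarendon Press, Oxford, 1964.
\bibitem{9} W. K. Hayman and J. Miles, On the growth of a meromorphic function and its derivatives, \emph{Complex Variables} 12 (1989), 245--260.
\bibitem{10} D. Marques, Eremenko's conjecture on higher-order Briot--Bouquet equations, arXiv:2610.19243.
\bibitem{11} H. S. Wilf, \emph{generatingfunctionology}, 2nd ed., Academic Press, 1994.
\bibitem{12} H. Wittich, \emph{Neuere Untersuchungen \"uber eindeutige analytische Funktionen}, Springer, 1955.
\bibitem{13} J. Zhang and L. Liao, Admissible meromorphic solutions of algebraic differential equations, \emph{J. Math. Anal. Appl.} 397 (2013), 225--232.
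\end{thebibliography}
\end{document}
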